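\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Global tracking and sharp interface control\\ in the Penrose--Fife model\\ by a localized heat source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the phase evolutions that heat sources can approximately produce in the three-dimensional Penrose--Fife system. Since the absolute temperature is positive, the phase variable is always a subsolution of an Allen--Cahn equation with constant forcing. We prove that this is the only restriction, even when the source is confined to an arbitrarily small part of the domain or of the boundary: every bounded subsolution can be tracked in measure in the whole space-time cylinder, for large data and in any time. This gives the closure of the set of reachable phases and the exact minimal control time. In the sharp interface limit, a smooth moving interface can be forced if and only if its normal velocity plus its mean curvature does not exceed an explicit constant. We also compute the limit of the optimal tracking cost for arbitrary measurable targets.

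\medskip
\noindent\textbf{AMS (MOS) subject classification:} 93B05, 49J20, 82B26, 35K55.
\end{abstract}

\section{Introduction}

This paper deals with the question of which arrangements of solid and liquid can be imposed on a Penrose--Fife material by supplying and removing heat. We want to prescribe the phase at every point and during the whole process, while acting only on the energy balance and only in a small region.

The model goes back to Penrose and Fife \cite{PF}. Its unknowns are the absolute temperature $\theta$ and an order parameter $\varphi$, with $\varphi=-1$ in the solid and $\varphi=1$ in the liquid. For the heat flux law considered here, existence and uniqueness are well understood (see \cite{CL,RS} and the references in \cite{CMR}). The motion of thin transition layers was analyzed by formal asymptotics in \cite{FP}.

Optimal control of the model was first studied in \cite{SZ,HSS}. Colli, Marinoschi and Rocca \cite{CMR} proposed to use distributed and boundary heat sources to force a sharp interface between the phases. They proved that optimal controls exist and derived optimality conditions for a penalized problem. A cost which prescribes the position of the interface is treated in \cite{CGMR} for Caginalp's system. These results do not say how small the cost can be made, or which interfaces can actually be obtained.

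Controllability by one localized force is known for semilinear systems of Caginalp type, locally or under growth restrictions on the nonlinearity, see \cite{ABDK,GP} and also \cite{Barbu}. These theorems concern the state at the final time. The sliding mode controls of \cite{BCGMR} maintain a prescribed state over an interval of time, but they act in the whole domain. Tracking by localized controls has been studied for boundary traces of the linear heat equation \cite{BZ}. We are not aware of an earlier controllability theorem for the Penrose--Fife system.

Let $\Omega\subset\RR^3$ be a bounded connected open set with smooth boundary $\Gamma$, and let $T>0$. The state system is
\begin{gather}
\theta_t-\Delta\beta(\theta)+\varphi_t=u\quad\text{in }Q:=(0,T)\times\Omega,\label{e1}\\
\eps\varphi_t-\eps\Delta\varphi+\frac1\eps(\varphi^3-\varphi)=\frac1{\theta_c}-\frac1\theta\quad\text{in }Q,\label{e2}\\
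-\partial_\nu\beta(\theta)=\alpha(\beta(\theta)-v),\quad\partial_\nu\varphi=0\quad\text{on }\Sigma:=(0,T)\times\Gamma,\label{e3}\\
\theta(0)=\theta_0,\quad\varphi(0)=\varphi_0\quad\text{in }\Omega.\label{e4}
\end{gather}
Here $\beta(r)=r-1/r$, the coefficient $\alpha$ is smooth and positive, $\theta_c>0$ is the transition temperature, and $\eps>0$ is the thickness of the transition layers. For $\eps=1$ this is the system of \cite{CMR}. We keep $\eps$ fixed until Section~5.

Let $\cU=L^\infty(Q)\times L^\infty(\Sigma)$. Fix a \emph{control zone} $\omega$, which is either a nonempty open subset of $\Omega$ or a nonempty relatively open subset of $\Gamma$. We denote by $\cU_\omega$ the set of $(u,v)\in\cU$ that are piecewise $C^1$ in time, with values in $L^\infty$, and vanish outside $\omega$. Thus $v=0$ in the first case and $u=0$ in the second. For a set $E$, let $\chi_E=1$ on $E$ and $\chi_E=-1$ elsewhere. If a measurable set $E\subset Q$ is the desired liquid region, the model problem is
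\begin{equation}
\text{minimize }\ J(\varphi)=\int_Q\big(\max\{\varphi,-1\}-\chi_E\big)^2\,dx\,dt\ \text{ over }(u,v)\in\cU_\omega,\tag{$P_\eps$}
\end{equation}
subject to \eqref{e1}--\eqref{e4}. We write $\inf(P_\eps)$ for its value.

Since $\theta>0$, every trajectory satisfies
\begin{equation}
\eps\varphi_t-\eps\Delta\varphi+\frac1\eps(\varphi^3-\varphi)\le\frac1{\theta_c}.\label{sub}
\end{equation}
Our main result is the converse: \emph{every bounded subsolution of \eqref{sub} starting below $\varphi_0$ is a limit of phases controlled from $\omega$}. Outside $\omega$ the pair $(\theta,\varphi)$ solves a closed system of two equations, but only the inequality \eqref{sub} survives in the limit. In particular, a heater on a tiny part of the boundary can do to the phase everything that arbitrary sources in $Q$ and on $\Sigma$ can do.

The proof alternates two operations. Strong heating makes $1/\theta$ negligible, so that equality holds in \eqref{sub}. A short pulse then cools a prescribed family of small balls, through thin channels that join them to $\omega$, while the rest of the body stays hot. The cubic term erases the effect of the channels, and the balls lower the phase by a prescribed amount. The pulse comes from a quantitative Runge type theorem for the equation $\Delta z=\lambda z^+$. Here we combine the duality approach to Runge approximation (cf.~\cite{RuS}) with the fixed point method of \cite{FPZ}. The disappearance of the channels is an instance of the removability phenomenon of Brezis and Friedman \cite{BF}, and the critical size of the balls is chosen in the spirit of \cite{CM}.

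The results are about approximate control of the phase alone. The sources are bounded, but their bounds depend on the accuracy and on $\eps$, and the temperature is not kept near a target. During the pulses $\varphi$ falls far below $-1$ in the cooled region. This is the reason for the truncation in $J$ and for the use of convergence in measure.

The paper is organized as follows. Section~2 contains the statement of the main result, Theorem~2.2, an estimate for the state system, and the analysis of strong heating. The cooling pulses are constructed in Section~3 (Proposition~3.2). In Section~4 we show that the phase can be lowered at will in arbitrarily short time (Proposition~4.3) and complete the proof of Theorem~2.2. Corollary~4.4 then describes the reachable phases and the minimal time, and shows that no source can create a sharp interface when $\eps$ is fixed. In Section~5 we let $\eps\to0$. Theorem~5.1 characterizes the smooth interfaces that can be forced, and Theorem~5.2 gives the limit of $\inf(P_\eps)$.

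\section{State system and attainable phases}

We write $V=H^1(\Omega)$, $Q_t=(0,t)\times\Omega$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The Neumann heat semigroup is denoted by $e^{t\Delta}$. Define $\cA:V\to V'$, and identify a pair $(u,v)$ with a \emph{source} $f$, by
\[
\langle\cA z,\zeta\rangle=\int_\Omega\nabla z\cdot\nabla\zeta+\int_\Gamma\alpha z\zeta,\qquad
\langle f,\zeta\rangle=\int_\Omega u\zeta+\int_\Gamma\alpha v\zeta .
\]
The operator $\cA$ is coercive. The function $\gamma=\beta^{-1}:\RR\to(0,\infty)$ satisfies $\gamma(0)=1$, $\gamma(r)\ge r^+$, $0<\gamma'<1$, and $\gamma'\ge1/2$ on $[0,\infty)$. With
\[
w=\beta(\theta),\qquad g=\frac1\theta,\qquad F(r)=\frac{r^3-r}{\eps^2}-\frac1{\eps\theta_c},
\]
we have $\theta=\gamma(w)=w+g$, and the system becomes
\begin{gather}
\theta_t+\cA w+\varphi_t=f,\label{heat}\\
\varphi_t-\Delta\varphi+F(\varphi)=-g/\eps.\label{phase}
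\end{gather}
Equations of the type \eqref{phase} always carry the Neumann condition.

A state $(\theta_0,\varphi_0)$ is called \emph{admissible} if
\[
\theta_0\in V,\quad\theta_0>0,\quad\theta_0,\ 1/\theta_0\in L^\infty(\Omega),\quad
\varphi_0\in H^2(\Omega),\quad\partial_\nu\varphi_0=0 .
\]
For such data and $f\in\cU$ there is a unique weak solution, and it satisfies
\[
\theta,\ 1/\theta\in L^\infty(Q)\cap L^2(0,T;V),\qquad
\varphi\in L^\infty(0,T;H^2(\Omega))\cap H^1(0,T;V).
\]
This is \cite[Theorem~2.2]{CMR}; the value of $\eps$ plays no role in its proof. If $f\in\cU_\omega$, testing the uniformly parabolic equation \eqref{heat} by $w_t$ gives, in the usual way, $\theta\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;V)$. Hence the state is admissible at every time, and controls can be concatenated.

Let $S(t)$ be the semigroup generated on $L^2(\Omega)$ by $\varphi_t-\Delta\varphi+F(\varphi)=0$. It preserves order, it is strongly continuous on $L^2(\Omega)$ and on $C(\Ob)$, and
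\begin{equation}
|S(t)a-S(t)b|\le e^{t/\eps^2}e^{t\Delta}|a-b|,\label{lip}
\end{equation}
because $F'\ge-\eps^{-2}$. We interpret \eqref{sub} by comparison with this semigroup.

\stm{Definition 2.1} A function $\psi\in L^\infty(Q)$ is a \emph{subsolution}, written $\psi\in\cS$, if
\begin{equation}
\psi(t)\le S(t)\varphi_0\quad\text{and}\quad\psi(t)\le S(t-s)\psi(s)\quad\text{for a.e. }(s,t),\ 0<s<t<T.\label{defS}
\end{equation}

By the comparison principle, $\cS$ contains every bounded weak or viscosity subsolution of \eqref{sub} with the Neumann condition and initial value at most $\varphi_0$. In particular it contains the phase generated by any $f\in\cU$.

\stm{Theorem 2.2} \emph{Let $(\theta_0,\varphi_0)$ be admissible, let $T>0$, and let $\omega$ be any control zone. For $\psi\in L^\infty(Q)$ the following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$\psi\in\cS$;}
\item[(b)] \emph{$\psi$ is the limit in measure on $Q$ of phases generated by sources in $\cU$;}
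\item[(c)] \emph{$\psi$ is the limit in measure on $Q$ of phases generated by sources in $\cU_\omega$.}
\end{itemize}
\emph{Moreover, let $\psi\in\cS\cap C(\overline Q)$, let $a\in C(\Ob)$ satisfy $a\le\psi(T)$, and let $\delta>0$. Then there is $f\in\cU_\omega$ such that}
\begin{equation}
\big|\{t\in(0,T):\|\varphi(t)-\psi(t)\|_\infty>\delta\}\big|\le\delta,\qquad\|\varphi(T)-a\|_\infty\le\delta.\label{unif}
\end{equation}

Clearly (c) implies (b). Assume (b), with phases $\varphi_n$, and take $l\ge\|\psi\|_{L^\infty(Q)}+\|\varphi_0\|_\infty$ such that $F(-l)\le0$. Then $S(t)(-l)\ge-l$, so $\max\{\varphi_n,-l\}$ satisfies \eqref{defS}. These functions are uniformly bounded and converge to $\psi$ in $L^2(Q)$, which proves (a). The remaining assertions are proved in Section~4.

The point of the next estimate is that the positive part of the source does not appear in it. Given an admissible initial state, set
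\[
k=1+\|1/\theta_0\|_\infty,\qquad y=(g-k)^+,\qquad j(r)=\int_r^\infty(1/s-k)^+\,ds .
\]
Note that $j\ge0$, $j(\theta_0)=0$, $j'(\theta)=-y$, and $\theta<1$ where $y>0$.

\stm{Lemma 2.3} \emph{Let $f\in\cU_\omega$, and let $Y$ solve $Y_t+\cA Y=f$, $Y(0)=0$. For $t\le T$,}
\begin{multline}
\sup_{(0,t)}\|\varphi\|_4^4+\|\varphi_t\|^2_{L^2(Q_t)}+\|y\|^2_{L^2(0,t;V)}+\|\theta-Y\|^2_{L^2(Q_t)}\\
\le C\big(1+\|u^-\|^2_{L^2(Q_t)}+\|v^-\|^2_{L^2((0,t)\times\Gamma)}\big),\label{basic}
\end{multline}
\emph{where $C$ depends on the initial state and on the fixed data, but not on $f$ or $t$.}

\stm{Proof} We have $\nabla w=-(1+\theta^2)\nabla g$ and $-wy=(g-\theta)y\ge y^2$. Testing \eqref{heat} by $-y$ therefore gives
\[
\frac d{dt}\int_\Omega j(\theta)+\langle\cA y,y\rangle\le\int_\Omega\varphi_ty+\int_\Omega u^-y+\int_\Gamma\alpha v^-y .
\]
Let $\widehat F$ be a primitive of $F$ with $\widehat F(r)\ge r^4/(8\eps^2)$. Since $0\le g-y\le k$, testing \eqref{phase} by $\eps\varphi_t$ gives
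\[
\eps\|\varphi_t\|_2^2+\eps\frac d{dt}\int_\Omega\Big(\frac12|\nabla\varphi|^2+\widehat F(\varphi)\Big)\le-\int_\Omega\varphi_ty+k\|\varphi_t\|_1 .
\]
Adding the two inequalities and using Young's inequality, we bound the first three terms of \eqref{basic}. Next, $X(t)=\int_0^t(w-Y)$ solves $X_t+\cA X=\theta_0+\varphi_0-\varphi-g$. Testing by $X_t$ yields
$\|w-Y\|_{L^2(Q_t)}\le\|\theta_0+\varphi_0-\varphi-g\|_{L^2(Q_t)}$.
As $\theta=w+g$ and $g\le k+y$, the last term is bounded too.\eop

Fix a smooth, time-independent source $f_0\ge0$, $f_0\ne0$, with compact support in $\omega$. Let $Y_0$ solve $\partial_tY_0+\cA Y_0=f_0$, $Y_0(0)=0$. By the maximum principle, $\partial_tY_0\ge0$ and $\min_{\Ob}Y_0(t)>0$ for every $t>0$.

\stm{Lemma 2.4} \emph{Start from any admissible state and take $f=Mf_0$. Then $\varphi(t)\to S(t)\varphi_0$ uniformly on $\overline Q$ as $M\to\infty$.}

\stm{Proof} By \eqref{basic}, $\theta/M\to Y_0$ in $L^2(Q)$ and $g$ is bounded in $L^2(0,T;L^6(\Omega))$. Thus $g\to0$ in measure, hence in $L^1(Q)$, and by interpolation in $L^{20/11}(0,T;L^4(\Omega))$. By comparison,
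\[
0\le S(t)\varphi_0-\varphi(t)\le C\int_0^te^{(t-s)\Delta}g(s)\,ds\le C\int_0^t(t-s)^{-3/8}\|g(s)\|_4\,ds .
\]
The conclusion follows because $s^{-3/8}\in L^{20/9}(0,T)$.\eop

\section{Cooling at a distance}

Throughout this section $B\subset\Omega$ is a finite union of disjoint closed balls, and
\begin{equation}
O\text{ is connected and relatively open in }\Ob,\quad B\subset O,\quad(O\setminus B)\cap\omega\ne\emptyset.\label{geo}
\end{equation}
We want to cool $B$ without affecting the phase outside $O$. At large amplitudes \eqref{heat} resembles $(w^+)_t+\cA w=f$, which has solutions of the form $e^{\lambda t}z(x)$. We first construct a profile $z$ with the required signs.

\stm{Proposition 3.1} \emph{There is a compact set $O_1\subset O$ with the following property. For every $\lambda\ge1$ there are $z_\lambda\in C^1(\Ob)$ and a bounded source $f_\lambda$, supported in $\omega\cap O_1$, such that}
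\begin{equation}
\cA z_\lambda+\lambda z_\lambda^+=f_\lambda,\qquad z_\lambda\ge1\ \text{ in }\Ob\setminus O_1,\qquad z_\lambda\le-1\ \text{ in }B,\label{prof}
\end{equation}
\emph{and $\log\|z_\lambda\|_\infty=o(\lambda)$ as $\lambda\to\infty$.}

\stm{Proof} Assume first that $\omega\subset\Omega$. The set $O\cap\Omega$ is connected. Choose a ball $\omega_0\Subset(O\cap\omega)\setminus B$ and a connected open set $N$ with $B\cup\overline{\omega_0}\subset N\Subset O\cap\Omega$. Then $N\setminus B$ is connected as well. Put $O_1=\overline N$ and $K=B\cup(\Ob\setminus N)$, and fix $\sigma\in C^\infty(\Ob)$ equal to $-1$ near $B$ and to $1$ near $\Ob\setminus N$.

\paragraph{The dual estimate.} For a measurable potential $0\le b\le\lambda$, let $R_b=(\cA+b)^{-1}$. Since $|R_bh|\le R_0|h|$, these operators are uniformly bounded from $L^{5/3}(\Omega)$ to $C(\Ob)$. Given a probability measure $\mu$ on $K$, define $p$ by
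\[
\int_\Omega ph=\int_K\sigma R_bh\,d\mu\qquad\text{for all }h\in L^{5/3}(\Omega).
\]
Then $\|p\|_{5/2}\le C$ and $-\Delta p+bp=0$ in $N\setminus B$. We claim that
\begin{equation}
\|p\|_{L^1(\omega_0)}\ge1/\Lambda,\qquad\log\Lambda=o(\lambda),\label{dual}
\end{equation}
where $\Lambda=\Lambda(\lambda)$ does not depend on $b$ or $\mu$.

Let $\pi=R_b\one_{\omega_0}$, which is uniformly bounded in $V$. For every $s>0$,
\[
\pi\ge R_\lambda\one_{\omega_0}\ge\int_s^{2s}e^{-\lambda t}e^{-t\cA}\one_{\omega_0}\,dt\ge c(s)e^{-2\lambda s}\quad\text{on }\Ob,
\]
with $c(s)>0$. Hence $\min\pi\ge e^{-o(\lambda)}$. The function $h=\sigma\one_{\omega_0}-2\nabla\sigma\cdot\nabla\pi-\pi\Delta\sigma$ is uniformly bounded in $L^2(\Omega)$, is supported in a fixed compact set $K'\subset N\setminus B$, and satisfies $R_bh=\sigma\pi$. Therefore
\[
e^{-o(\lambda)}\le\int_K\pi\,d\mu=\int_\Omega ph\le C\|p\|_{L^2(K')}.
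\]
We now use the three-ball inequality with explicit dependence on the potential (see \cite[Proposition~2.5]{Bakri}, and also \cite[Theorem~1.1]{CET}). It provides $C$ and $\varkappa\in(0,1)$ such that, if $-\Delta p+bp=0$ in a sufficiently small ball $B_{2r}$ and $|b|\le\lambda$, then
\[
\|p\|_{L^2(B_r)}\le e^{C(1+\lambda^{2/3})}\|p\|_{L^2(B_{r/2})}^{\varkappa}\|p\|_{L^2(B_{2r})}^{1-\varkappa}.
\]
Apply it along finitely many fixed chains of balls in $N\setminus B$ that start in $\omega_0$ and cover $K'$. Since $\|p\|_2\le C$, we obtain $\|p\|_{L^2(K')}\le e^{C\lambda^{2/3}}\|p\|^{\varkappa'}_{L^2(\omega_0)}$ with a fixed $\varkappa'>0$. Finally, $\|p\|_{L^2(\omega_0)}\le C\|p\|^{1/6}_{L^1(\omega_0)}$ by interpolation with $L^{5/2}$. This proves \eqref{dual}.

\paragraph{The fixed point.} Let $\mathcal K$ be the set of functions $u$ with $|u|\le\Lambda\one_{\omega_0}$. By the minimax theorem and \eqref{dual},
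\[
\max_{u\in\mathcal K}\ \min_K\ \sigma R_bu=\min_\mu\ \max_{u\in\mathcal K}\int_\Omega pu=\min_\mu\Lambda\|p\|_{L^1(\omega_0)}\ge1 .
\]
On the convex, weakly* compact set $\{0\le b\le\lambda\}\times\mathcal K$, associate with $(b,u)$ all the pairs $(b',u')$ in the same set such that
\[
b'R_bu=\lambda(R_bu)^+\ \text{ a.e. in }\Omega,\qquad\sigma R_bu'\ge1\ \text{ on }K .
\]
The values of this map are nonempty and convex. Its graph is closed, because elliptic regularity makes $(b,u)\mapsto R_bu$ continuous from the weak* topology to $C(\Ob)$. The Kakutani--Fan--Glicksberg theorem gives a fixed point. Then $z_\lambda=R_bu$ and $f_\lambda=(u,0)$ satisfy \eqref{prof}, and $\|z_\lambda\|_\infty\le C\Lambda$.

\paragraph{Boundary control.} If $\omega\subset\Gamma$, push $\Gamma$ slightly outwards within a compact subset of $O\cap\omega$. This gives a smooth domain $\widetilde\Omega\supset\Omega$, and we extend $\alpha$ smoothly and positively to its boundary. Repeat the construction in $\widetilde\Omega$, with $\omega_0\Subset\widetilde\Omega\setminus\Ob$ and $N\Subset(O\cap\Omega)\cup(\widetilde\Omega\setminus\Omega)$. The restriction of the profile to $\Omega$ satisfies \eqref{prof} with
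\[
f_\lambda=(0,\,z_\lambda+\alpha^{-1}\partial_\nu z_\lambda),\qquad
O_1=(\overline N\cap\Ob)\cup\overline{\Gamma\cap\widetilde\Omega}.
\]
The boundary datum is bounded and vanishes outside $\Gamma\cap\widetilde\Omega$.\eop

We now return to the coupled system.

\stm{Proposition 3.2} \emph{Let $(\theta_0,\varphi_0)$ be admissible, assume \eqref{geo}, and let $L,\delta>0$. There exist $t_1\in(0,\delta)$, a control in $\cU_\omega$, and $h\in L^2(\Omega)$ such that}
\begin{equation}
h\ge L\one_B\ \text{ in }\Omega,\qquad h=0\ \text{ in }\Omega\setminus O,\label{h}
\end{equation}
\emph{and $\|\varphi(t_1)-(\varphi_0-h)\|_2\le\delta$.}

\stm{Proof} We choose a small $\tau>0$, then a large $\lambda$, and finally a large amplitude $A$. The final time will be $t_1=2\tau$. Constants $C$ are independent of all three parameters, while constants $C_*$ may depend on $\tau$ and $\lambda$ but not on $A$. Put $M=\|z_\lambda\|_\infty/\min Y_0(\tau)$ and use the control
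\[
f=AMf_0\ \text{ on }(0,\tau),\qquad f=Ae^{\lambda(t-\tau)}f_\lambda\ \text{ on }(\tau,2\tau).
\]
Lemma~2.3, applied on $(0,\tau)$ and on $(0,2\tau)$, gives
\begin{gather}
\|\varphi_t\|_{L^2(Q_\tau)}+\|y\|_{L^2(Q_\tau)}\le C,\label{first}\\
\sup_{(0,2\tau)}\|\varphi\|_4^2+\|\varphi_t\|_{L^2(Q_{2\tau})}+\|g\|_{L^2(Q_{2\tau})}+\|w\|_{L^2(Q_{2\tau})}\le C_*A.\label{crude}
\end{gather}

\paragraph{The equation without latent heat.} Let $\vartheta=\gamma(W)$ solve $\vartheta_t+\cA W=f$, $\vartheta(0)=1$. If $\bar f$ is a bounded stationary source with $|f|\le A\bar f$, then $\pm A\,\cA^{-1}\bar f$ are barriers. Hence the problem is uniformly parabolic, it has a strong solution, and $|W|\le C_*A$.

Since $\gamma'<1$ and $\partial_tY_0\ge0$, the function $AMY_0$ is a subsolution on $(0,\tau)$. So $W\ge0$ there, and $W(\tau)\ge A\|z_\lambda\|_\infty$. On $(\tau,2\tau)$ the function $Z=Ae^{\lambda(t-\tau)}z_\lambda$ satisfies
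\begin{equation}
\gamma(Z)_t+\cA Z\le(Z^+)_t+\cA Z=f,\label{Z}
\end{equation}
whence $W\ge Z$ and $\vartheta\ge Z^+$. Test the equation of $\vartheta$ and the equality in \eqref{Z} by $p_1=\cA^{-1}1\ge0$. We find
\begin{equation}
\int_\tau^{2\tau}\!\!\int_\Omega(W-Z)=-\Big[\int_\Omega p_1(\vartheta-Z^+)\Big]_\tau^{2\tau}\le\int_\Omega p_1\vartheta(\tau)\le C(1+AM).\label{WZ}
\end{equation}
To compare $\theta$ with $\vartheta$, observe that
\[
(\theta-\vartheta)(t)+\cA\int_0^t(w-W)=\theta_0-1+\varphi_0-\varphi(t).
\]
By \eqref{crude} the right-hand side has norm at most $C_*A^{1/2}$ in $L^2(Q_{2\tau})$. Testing by $w-W$ yields
\begin{equation}
\int_{Q_{2\tau}}(\theta-\vartheta)(w-W)+\sup_{t\le2\tau}\Big\|\int_0^t(w-W)\Big\|_V^2\le C_*A^{3/2},\label{mono}
\end{equation}
and the first integrand is nonnegative.

\paragraph{The cold set outside $O_1$ is small at every time.} Choose $\zeta,\zeta_0\in C^\infty(\Ob)$, with values in $[0,1]$ and vanishing near $O_1$, such that $\zeta=1$ outside $O$, $\zeta_0=1$ on $\supp\zeta$, and $\partial_\nu\zeta_0=0$. Set
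\[
D=Z/2-w,\qquad\mathcal B=\{(t,x)\in(\tau,2\tau)\times\supp\zeta_0:D>0\}.
\]
On $\mathcal B$ we have $W\ge Z\ge A$, so that $W-w\ge A/2+D$ and $\vartheta-\theta\ge\gamma(Z)-\gamma(Z/2)\ge A/4$. Thus \eqref{mono} implies
\begin{equation}
|\mathcal B|\le C_*A^{-1/2},\qquad\int_{\mathcal B}D\le C_*A^{1/2}.\label{bad}
\end{equation}
Relation \eqref{Z} also holds for $Z/2$ and $f/2$, and $f$ vanishes on $\supp\zeta_0$ for $t>\tau$. Subtract \eqref{heat}, test by $\zeta_0\min\{D^+/s,1\}$, and let $s\to0$. This gives
\[
\frac d{dt}\int_\Omega\zeta_0\big(\gamma(Z/2)-\theta\big)^+\le\int_\Omega D^+\Delta\zeta_0+\int_{\{D>0\}}\zeta_0|\varphi_t| .
\]
At $t=\tau$ the integral on the left is at most $\|\vartheta(\tau)-\theta(\tau)\|_1$. By $L^1$ contraction and \eqref{first}, this is at most $\|1-\theta_0\|_1+\|\varphi_t\|_{L^1(Q_\tau)}\le C$. By \eqref{bad} and \eqref{crude}, the time integral of the right-hand side is at most $C_*A^{3/4}$. On $\supp\zeta\cap\{y>0\}$ we have $\gamma(Z/2)-\theta\ge A/2-1$. Consequently
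\begin{equation}
\big|\{x\in\supp\zeta:y(t,x)>0\}\big|\le C_*A^{-1/4}\qquad\text{for all }t\in[\tau,2\tau].\label{meas}
\end{equation}

\paragraph{The phase outside $O$.} In this step $\|\cdot\|$ is the norm of $L^2(Q_{2\tau})$, $X_n=\|\zeta^ny\|$, and $3\le n\le16$. Test \eqref{phase} by $\zeta^{2n-2}\varphi$. The cutoff produces the term $C\int\zeta^{2n-4}\varphi^2$. Since $2n-4\ge n-1$, it is absorbed, up to a constant, by the quartic term $\int\zeta^{2n-2}\varphi^4$. We obtain
\[
\|\zeta^{n-1}\nabla\varphi\|\le C(1+X_{n-1}).
\]
Testing \eqref{phase} by $\zeta^{2n}\varphi_t$ then gives
\begin{equation}
\|\zeta^n\varphi_t\|\le C\big(1+\|\zeta^{n-1}\nabla\varphi\|+\|\zeta^ng\|\big)\le C(1+X_{n-1}).\label{loc}
\end{equation}
Next test \eqref{heat} by $-\xi^2y$, where $\xi=\zeta^n$. We have $\langle f,\xi^2y\rangle\ge0$ on $(0,2\tau)$, and
\[
-\nabla w\cdot\nabla(\xi^2y)=(1+\theta^2)\big(|\nabla(\xi y)|^2-y^2|\nabla\xi|^2\big)\ge|\nabla(\xi y)|^2-2y^2|\nabla\xi|^2 .
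\]
As in Lemma~2.3, it follows that
\[
\|\zeta^ny\|_{L^2(0,2\tau;V)}\le C\big(X_{n-1}+\|\zeta^n\varphi_t\|\big)\le C(1+X_{n-1}).
\]
Use \eqref{first} on $(0,\tau)$. On $(\tau,2\tau)$ use H\"older's inequality, the embedding $V\subset L^6(\Omega)$ and \eqref{meas}. The result is
\[
X_n\le C+C_*A^{-1/12}(1+X_{n-1}).
\]
Since $X_2\le C_*A$, twelve iterations give $X_{14}\le C_*$, and one more gives $\limsup_{A\to\infty}X_{15}\le C$. By \eqref{loc} with $n=16$,
\begin{equation}
\limsup_{A\to\infty}\|\varphi(2\tau)-\varphi_0\|_{L^2(\Omega\setminus O)}\le C\sqrt\tau.\label{out}
\end{equation}

\paragraph{The phase in $O$.} Along a sequence $A\to\infty$, we have weak limits $g/A\rightharpoonup G\ge0$ in $L^2(Q_{2\tau})$ and $(W-Z)/A\rightharpoonup G'\ge0$ in $L^2((\tau,2\tau)\times\Omega)$. Moreover $(w-W)/A\rightharpoonup0$ by \eqref{mono}, and $\iint G'\le CM$ by \eqref{WZ}. Since $g\ge-w$,
\[
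G\ge e^{\lambda\tau/2}-G'\quad\text{in }\mathcal C:=(3\tau/2,2\tau)\times B .
\]
Hence the set $P=\mathcal C\cap\{G\ge1\}$ satisfies
\begin{equation}
|\mathcal C\setminus P|\le\frac{CM}{e^{\lambda\tau/2}-1}.\label{P}
\end{equation}
For fixed $\tau$ this tends to zero as $\lambda\to\infty$, because $\log M=o(\lambda)$.

Let $m=2L/(\tau G)$ on $P$ and $m=0$ elsewhere. This function is bounded, so $g/\eps\ge mg/A$ for large $A$. By comparison $\varphi\le\Phi_A$, where $\Phi_A$ solves \eqref{phase} with right-hand side $-mg/A$ and initial value $\varphi_0$. These right-hand sides converge weakly in $L^2$. By the energy estimate and the Aubin--Lions lemma, $\Phi_A$ converges in $C([0,2\tau];L^2(\Omega))$ to the solution of
\[
\Phi_t-\Delta\Phi+F(\Phi)=-(2L/\tau)\one_P,\qquad\Phi(0)=\varphi_0 .
\]
Comparison with functions of $t$ alone shows that $|\Phi|\le C$. Duhamel's formula therefore gives
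\[
\|\Phi(2\tau)-\varphi_0+L\one_B\|_2\le o_\tau(1)+2L\big(|\mathcal C\setminus P|/\tau\big)^{1/2},
\]
where $o_\tau(1)$ does not depend on $\lambda$ and tends to zero with $\tau$.

In view of \eqref{out} and \eqref{P}, we can choose $\tau<\delta/2$, then $\lambda$, and then $A$, so that
\[
\|\varphi(2\tau)-\varphi_0\|_{L^2(\Omega\setminus O)}+\big\|(\varphi(2\tau)-\varphi_0+L\one_B)^+\big\|_2\le\delta .
\]
The assertion holds with $h=\one_O\max\{\varphi_0-\varphi(2\tau),L\one_B\}$.\eop

\section{Approximation of subsolutions}

Proposition~3.2 gives no upper bound on $h$. The cubic term makes up for this. We shall use the elementary inequalities
\begin{equation}
\tfrac14D^3-D\le\eps^2\big(F(r)-F(r-D)\big)\le(6r^2+2D^2)D,\qquad r\in\RR,\ D\ge0.\label{cub}
\end{equation}
Let $\cT(t)$ be the Neumann semigroup of $D_t-\Delta D+D^3/(4\eps^2)=0$, acting on nonnegative data in $L^2(\Omega)$. By comparison, $\cT(t)$ is subadditive, $\cT(t)h\le e^{t\Delta}h$, and $(\cT(t)h)^2\le2\eps^2/t$.

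\stm{Lemma 4.1} \emph{Let $0\le h\in L^2(\Omega)$ vanish outside a compact set $K\subset\RR^3$, and let $d=\dist(\cdot,K)$. For every $s>0$,}
\[
\int_\Omega e^{2d/s}\big(\cT(s^2)h\big)^2\le Cs^{-2}\,|\{d<s\}|,
\]
\emph{where $C$ depends only on $\eps$.}

\stm{Proof} Let $D=\cT(t)h$ and $\xi=\min\{d/s,1\}^2e^{d/s}$. Then $\xi h=0$ and $|\nabla\xi|^2\le2s^{-2}\xi^2+Cs^{-2}\xi\one_{\{d<s\}}$. Testing by $\xi^2D$ and using Young's inequality, we get
\begin{align*}
\frac12\frac d{dt}\int_\Omega\xi^2D^2&\le\int_\Omega|\nabla\xi|^2D^2-\frac1{4\eps^2}\int_\Omega\xi^2D^4\\
&\le\frac2{s^2}\int_\Omega\xi^2D^2+Cs^{-4}|\{d<s\}| .
\end{align*}
Gronwall's lemma on $(0,s^2)$ bounds the integral over $\{d\ge s\}$. On $\{d<s\}$ we use $D(s^2)^2\le2\eps^2s^{-2}$.\eop

\stm{Lemma 4.2} \emph{There are constants $0<c_1<c_2$, depending only on $\Omega$ and $\eps$, with the following property. Let $b,m\in C(\Ob)$, $m\ge0$, and $\delta>0$. Then there exist $t\in(0,\delta)$, $L>0$, and sets $B$, $O$ as in \eqref{geo}, such that}
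\[
b-c_2m-\delta\le S(t)(b-h)\le b-c_1m+\delta\quad\text{in }\Ob
\]
\emph{for every $h\in L^2(\Omega)$ satisfying \eqref{h}.}

\stm{Proof} Adding a small constant, we may assume $m>0$. Let $m_*=\max m$. For small $\rho>0$ define $\ell$ by $\rho^2=m_*\ell^3$, so that $\rho/\ell\to0$. The measures $\rho^2\sum_{x\in\ell\mathbb Z^3}\delta_x$ converge to $m_*\,dx$. We can therefore select lattice points $x_i\in\Omega$, at distance more than $3\rho$ from $\Gamma$, such that
\begin{equation}
\rho^2\sum_i\delta_{x_i}\rightharpoonup m\,dx\quad\text{on }\Ob\quad\text{as }\rho\to0.\label{emp}
\end{equation}
Let $B$ be the union of the closed balls of radius $\rho$ centered at the $x_i$, and let $L=1/\rho$. Join all the $x_i$ to a point of $\omega\setminus B$ by a connected finite union of segments $\Pi\subset\Ob$. For $r<\rho$, let $O$ consist of the balls $B(x_i,2\rho)$ and of the component of $\{x\in\Ob:\dist(x,\Pi)<r\}$ that contains $\Pi$. Then \eqref{geo} holds. Given $h$ as in \eqref{h}, we estimate $D(t)=S(t)b-S(t)(b-h)\ge0$.

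\paragraph{Upper bound.} Write $h=\sum_ih_i+h'$, with $h_i=h\one_{B(x_i,2\rho)}$. Put $D_i=\cT(\rho^2)h_i$ and $D'=\cT(r^2)h'$. Apply Lemma~4.1 with $K=\overline{B(x_i,2\rho)}$ and $s=\rho$, and with $K=\{\dist(\cdot,\Pi)\le r\}$ and $s=r$. The Cauchy--Schwarz inequality gives
\[
\int_\Omega\Big(1+\frac{|x-x_i|}\rho\Big)D_i\le(C\rho)^{1/2}(C\rho^3)^{1/2}\le c_2\rho^2,\qquad\int_\Omega D'\le C_\Pi\,r .
\]
Choose $r=r(\rho)$ with $C_\Pi r\le\rho$. By \eqref{cub}, for $t>\rho^2$,
\[
e^{-t/\eps^2}D(t)\le\cT(t)h\le\sum_ie^{(t-\rho^2)\Delta}D_i+e^{(t-r^2)\Delta}D' .
\]
The heat kernel is smooth for positive times. Hence, for fixed $t>0$, \eqref{emp} yields
\begin{equation}
D(t)\le c_2e^{t/\eps^2}e^{t\Delta}m+o(1)\quad\text{as }\rho\to0,\label{up}
\end{equation}
uniformly with respect to $x$ and $h$.

\paragraph{Lower bound.} Let $h_0=\rho^{-1}\one_B$ and $D_0(t)=S(t)b-S(t)(b-h_0)$. Then $0\le D_0\le D$, and $D_0(s)\le e^{s/\eps^2}e^{s\Delta}h_0$ by \eqref{lip}. Thus $\|D_0(s)\|_\infty\le C/\rho$ for $s\le\rho^2$. For $\rho^2\le s\le1$, summing the Gaussian upper bound for the Neumann heat kernel over the lattice gives
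\[
\|D_0(s)\|_\infty\le C\rho^2s^{-3/2}\big(1+s^{3/2}\ell^{-3}\big)=C\big(\rho^2s^{-3/2}+m_*\big).
\]
It follows that $\int_0^t\|D_0\|_\infty^2\le C(1+m_*^2t)$, with $C$ depending only on $\Omega$ and $\eps$. By \eqref{cub} and comparison,
\[
D_0(t)\ge\exp\Big(-\eps^{-2}\int_0^t\big(6\|S(s)b\|_\infty^2+2\|D_0(s)\|_\infty^2\big)\,ds\Big)\,e^{t\Delta}h_0 .
\]
If $t$ is small in terms of $b$ and $m$, the exponential is bounded below by a positive constant that depends only on $\Omega$ and $\eps$. Since $h_0\,dx\rightharpoonup\frac{4\pi}3m\,dx$, we conclude that
\begin{equation}
D(t)\ge c_1e^{t\Delta}m-o(1)\quad\text{as }\rho\to0,\label{low}
\end{equation}
again uniformly. As $t\to0$, $S(t)b\to b$ and $e^{t\Delta}m\to m$ uniformly. It remains to choose first $t$ and then $\rho$ in \eqref{up} and \eqref{low}.\eop

\stm{Proposition 4.3} \emph{Let $(\theta_0,\varphi_0)$ be admissible, let $a\in C(\Ob)$ satisfy $a\le\varphi_0$, and let $\delta>0$. There exist $t_1\in(0,\delta)$ and a control in $\cU_\omega$ such that $\|\varphi(t_1)-a\|_\infty\le\delta$.}

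\stm{Proof} Start from any admissible state, with phase $b$, and let $\eta>0$. Apply Lemma~4.2 with $m=(b-a)^+/c_2$ and accuracy $\eta$, obtaining $t$, $L$, $B$ and $O$. Use the pulse of Proposition~3.2, and then heat for the time $t$ as in Lemma~2.4. By \eqref{lip}, $S(t)$ is globally Lipschitz from $L^2(\Omega)$ to $L^\infty(\Omega)$. So, if the pulse and the heating are accurate enough, in a time less than $2\eta$ we reach an admissible state whose phase $b'$ satisfies
\[
\min\{a,b\}-2\eta\le b'\le b-\frac{c_1}{c_2}(b-a)^++2\eta .
\]
Hence
\begin{gather*}
\|(b'-a)^+\|_\infty\le(1-c_1/c_2)\|(b-a)^+\|_\infty+2\eta,\\
\|(b'-a)^-\|_\infty\le\|(b-a)^-\|_\infty+2\eta .
\end{gather*}
Choose $n\ge1$ with $(1-c_1/c_2)^n\|\varphi_0-a\|_\infty\le\delta/2$, and perform this step $n$ times with $\eta=\delta/(4n)$.\eop

\stm{End of the proof of Theorem 2.2} Consider a partition $0=t_0<\dots<t_n=T$ and functions $a_i\in C(\Ob)$ such that
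\begin{equation}
a_0\le\varphi_0,\qquad a_i\le S(t_i-t_{i-1})a_{i-1}\quad(1\le i<n).\label{chain}
\end{equation}
Define $\psi^\sharp(t)=S(t-t_i)a_i$ for $t\in(t_i,t_{i+1}]$. At each time $t_i$, use Proposition~4.3 to bring the phase close to $\min\{\varphi(t_i),a_i\}$, and then heat until $t_{i+1}$ as in Lemma~2.4. By \eqref{lip}, the strong continuity of $S$, and induction on $i$, the phase can be made as close as we wish to $\psi^\sharp$, uniformly outside the $n$ lowering intervals. This includes the time $t=T$. The total length of the lowering intervals is arbitrarily small. So it suffices to approximate $\psi$ by functions $\psi^\sharp$.

If $\psi\in\cS$ is continuous, \eqref{defS} holds at all times. Take $a_i=\psi(t_i)$ for $i<n-1$ and $a_{n-1}=\min\{a,\psi(t_{n-1})\}$. The set $\{\psi(t):0\le t\le T\}$ is compact in $C(\Ob)$. Hence, as the mesh tends to zero, $\psi^\sharp-\psi\to0$ uniformly on $(0,t_{n-1}]\times\Ob$, and $\psi^\sharp(T)\to a$ uniformly. This proves \eqref{unif}.

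For a general $\psi\in\cS$, take $t_i=s+(i-1)\tau$ for $1\le i<n$, where $0<s<\tau$, and let $a_0=\varphi_0$, $a_i=\psi(t_i)$. Then \eqref{chain} holds for a.e.\ $(s,\tau)$. The mean over $s$ of $\int_s^T\|\psi^\sharp-\psi\|_2^2$ equals
\[
\frac1\tau\int_0^\tau\!\!\int_0^{T-r}\|S(r)\psi(t)-\psi(t+r)\|_2^2\,dt\,dr,
\]
which tends to zero with $\tau$. So $\psi^\sharp$ is close to $\psi$ in $L^2(Q)$ for suitable $(s,\tau)$. Finally, approximate each $a_i$ in $L^2(\Omega)$ by a continuous $a_i'$, and replace it by $\tilde a_i=\min\{a_i',S(t_i-t_{i-1})\tilde a_{i-1}\}$, with $\tilde a_0=\varphi_0$. The new data are continuous and satisfy \eqref{chain}, and by \eqref{lip} they change $\psi^\sharp$ arbitrarily little. Thus (a) implies (c).\eop

\stm{Corollary 4.4} \emph{For every control zone $\omega$ the following statements hold.}
\begin{itemize}
\item[(i)] \emph{The closure of $\{\varphi(T):f\in\cU_\omega\}$ in $C(\Ob)$ is $\{a\in C(\Ob):a\le S(T)\varphi_0\}$.}
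\item[(ii)] \emph{Every $a\in C(\Ob)$ with $|a|\le1$ can be approximated at time $T$, from every admissible state with $|\varphi_0|\le1$, if and only if}
\[
\theta_c<\frac{3\sqrt3}2\,\eps\qquad\text{and}\qquad T\ge\int_{-1}^1\frac{\eps^2\,dr}{\eps/\theta_c+r-r^3}.
\]
\item[(iii)] \emph{$\inf(P_\eps)=\inf_{\psi\in\cS}J(\psi)$, and this value does not change if $\cU_\omega$ is replaced by $\cU$. It is positive unless $\chi_E(t,\cdot)$ is a.e.\ constant in $\Omega$ for a.e.\ $t$.}
\end{itemize}

\stm{Proof} For (i), use \eqref{unif} with $\psi(t)=S(t)\varphi_0$. By (i), the property in (ii) is equivalent to $S(T)(-1)\ge1$. The function $r(t)=S(t)(-1)$ solves $r'=-F(r)$, and $\max_{[-1,1]}(r^3-r)=2/(3\sqrt3)$. This gives (ii).

The first part of (iii) follows from Theorem~2.2 and bounded convergence. Testing \eqref{phase} by $(\varphi+1)^+$ shows that $\max\{\varphi,-1\}$ is bounded in $L^2(0,T;V)$ independently of the source. If the infimum vanishes, then $\chi_E\in L^2(0,T;V)$, and a function in $V$ with values $\pm1$ is constant.\eop

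\section{Sharp interface limit}

By Corollary~4.4(iii), sharp interfaces can only be obtained as $\eps\to0$. Let the initial liquid region $E_0\subset\RR^3$ be open, with smooth compact boundary contained in $\Omega$. We consider admissible states $(\theta_0^\eps,\varphi_0^\eps)$ such that
\begin{equation}
|\varphi_0^\eps|\le1,\qquad\varphi_0^\eps\to\chi_{E_0}\ \text{ locally uniformly in }\Ob\setminus\partial E_0.\label{init}
\end{equation}
For a moving liquid region, $V_n$ is the outward normal velocity and $H$ is the sum of the principal curvatures, positive for a liquid ball. Set
\[
c_*=\frac3{\sqrt2\,\theta_c}.
\]

We recall some facts on the level set flow for $V_n+H=c_*$ (see \cite{CGG,ESS,BSS}). The equation
\begin{equation}
U_t=|\nabla U|\Big(\operatorname{div}\frac{\nabla U}{|\nabla U|}+c_*\Big)\quad\text{in }(0,T)\times\RR^3\label{ls}
\end{equation}
has a unique bounded, uniformly continuous viscosity solution whose initial value is the signed distance to $\partial E_0$, positive in $E_0$ and truncated at $\pm1$. It is $1$-Lipschitz in $x$, and its zero set agrees with the classical flow as long as the latter exists. If $K(t)=\{U(t)\ge l\}$, then $\varrho(t,x)=\dist(x,K(t))$ satisfies
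\begin{equation}
|\nabla\varrho|=1,\qquad\varrho_t-\Delta\varrho\ge-c_*\qquad\text{in }\{0<\varrho<\infty\}\label{dist}
\end{equation}
in the sense of viscosity supersolutions. The same is true for smoothly moving closed sets $K(t)$ with $V_n+H\le c_*$. If $K(t)=\{U(t)\le l\}$, then \eqref{dist} holds with $c_*$ in place of $-c_*$.

We use the barriers of \cite{ESS,BSS}, with an initial layer of the type introduced in \cite{FM}. The function $q(s)=\tanh(s/\sqrt2)$ satisfies $q''=q^3-q$ and $3q^2-1=2-3\sqrt2\,q'$. Let $q_\eps$ be a smooth nondecreasing modification of $q$, equal to $\pm1$ for $\pm s\ge\eps^{-1/2}$, with $\|q_\eps-q\|_{C^2}=O(\eps^2)$. Given $d(t,x)$ and constants $\kappa,\sigma$, put
\[
\Psi=q_\eps\Big(\frac d\eps-3\sqrt2(\sigma-r)\Big)+\frac{\eps\kappa}2-r,\qquad r=\sigma e^{-t/\eps^2}.
\]
For small $\eps$, the first term equals $\pm1$ where $\pm d\ge2\sqrt\eps$. If $|\nabla d|=1$ in the remaining layer, Taylor's formula gives
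\begin{multline}
\eps^2\big(\Psi_t-\Delta\Psi+F(\Psi)\big)\\
=\eps q_\eps'\Big(d_t-\Delta d-\frac{3\kappa}{\sqrt2}\Big)+\eps\Big(\kappa-\frac1{\theta_c}\Big)-r+O(\eps^2+r^2).\label{bar}
\end{multline}
Fix a small absolute constant $\sigma_0>0$, and let $\delta>0$ be small. We make two choices:
\begin{align*}
\Psi^-:&\quad d=\delta(2-t/T)-\varrho,&\kappa&=\frac1{\theta_c}-\frac{\sqrt2\,\delta}{3T},&\sigma&=\sigma_0,\\
\Psi^+:&\quad d=\varrho-\delta(2-t/T),&\kappa&=\frac1{\theta_c}+\frac{\sqrt2\,\delta}{3T},&\sigma&=-\sigma_0 .
\end{align*}
In the first line $K$ is any of the sets for which \eqref{dist} holds, and in the second $K=\{U\le-4\delta\}$. By \eqref{dist} and \eqref{bar}, for small $\eps$ the function $\Psi^-$ is a subsolution and $\Psi^+$ is a supersolution of $\varphi_t-\Delta\varphi+F(\varphi)=0$. Where $\varrho$ is not smooth, the computation is understood in the viscosity sense, as in \cite[Section~3]{ESS}.

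Both barriers are locally constant in $x$ outside $\{\delta/2\le\varrho\le3\delta\}$, so they satisfy the Neumann condition if this set does not meet $\Gamma$. Moreover $\Psi^-(0)\le1-\sigma_0/2$ everywhere, and $\Psi^-(0)\le-1$ where $\varrho\ge3\delta$. Likewise $\Psi^+(0)\ge-1+\sigma_0$ everywhere, and $\Psi^+(0)\ge1+\sigma_0$ where $\varrho\ge3\delta$.

\stm{Theorem 5.1} \emph{Assume \eqref{init}. Let $E(t)\subset\RR^3$, $0\le t\le T$, be smoothly moving open sets with compact boundaries in $\Omega$, and let $\overline{E(0)}\subset E_0$. There exist controls $f_\eps\in\cU_\omega$ whose phases satisfy, for every $\delta>0$,}
\begin{equation}
\sup_{x\in\Ob,\ \dist(x,\partial E(t))\ge\delta}|\varphi_\eps(t,x)-\chi_{E(t)}(x)|\to0\quad\text{\emph{in measure on} }(0,T)\label{force}
\end{equation}
\emph{as $\eps\to0$, if and only if}
\begin{equation}
V_n+H\le c_*\quad\text{\emph{on} }\partial E(t),\quad0\le t\le T.\label{law}
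\end{equation}
\emph{If \eqref{law} fails, then \eqref{force} cannot be achieved with sources in $\cU$ either.}

\stm{Proof} Assume \eqref{law}, and take $\Psi^-$ with $K(t)=\overline{E(t)}$. For small $\delta$ and $\eps$ we have $\Psi^-(0)\le\varphi_0^\eps$ by \eqref{init}, so $\Psi^-$ is a continuous element of $\cS$. At distance at least $3\delta$ from $\partial E(t)$ it differs from $\chi_{E(t)}$ by at most $C\eps+\sigma_0e^{-t/\eps^2}$. Apply \eqref{unif} to $\Psi^-$ with accuracy $\eps$, and let $\delta$ tend to zero sufficiently slowly. This gives \eqref{force}.

Conversely, assume \eqref{force} for some $f_\eps\in\cU$. Along a subsequence, the convergence holds for all $\delta$ at almost every time. Let $s<T$ be such a time, and let $U$ solve \eqref{ls} on a short interval $[s,s+s_0]$, starting from $E(s)$. We have $\varphi_\eps\le1+C\eps$ by comparison. Hence the barrier $\Psi^+$ for this interval lies above $\varphi_\eps$ at time $s$, and therefore at later times. Letting $\eps\to0$ and then $\delta\to0$, we find $E(t)\cap\Omega\subset\{U(t)\ge0\}$ for a.e.\ $t\in(s,s+s_0)$. Thus $E(t)$ stays inside the classical flow $V_n+H=c_*$ issued from $E(s)$. This gives \eqref{law} at time $s$, and by continuity at all times.\eop

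For example, a liquid ball compactly contained in $E_0\cap\Omega$ can be held at rest exactly when its radius is at least $2\sqrt2\,\theta_c/3$. There is no upper bound on the speed of freezing.

The cost $J$ does not detect thin liquid films. For this reason the curvature restriction disappears from the limit of $(P_\eps)$, and the only remaining obstruction is the fastest melting front $\{U=0\}$. This front may develop singularities and change its topology.

\stm{Theorem 5.2} \emph{Assume \eqref{init}, and let $U$ be the solution of \eqref{ls} issued from $E_0$. Suppose that $\{U=0\}$ is contained in $[0,T]\times\Omega$ and has measure zero. Then, for every measurable $E\subset Q$ and every control zone $\omega$,}
\[
\lim_{\eps\to0}\ \inf(P_\eps)=4\,\big|E\cap\{U<0\}\big| .
\]

\stm{Proof} For small $\delta$ the set $\{|U|\le4\delta\}$ does not meet $[0,T]\times\Gamma$. For small $\eps$, every controlled phase then lies below $\Psi^+$, which tends to $-1$ on $\{U\le-4\delta\}\cap Q$. Letting $\eps\to0$ and $\delta\to0$ proves the lower bound.

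For the upper bound fix $\eta\in(0,1)$. Approximate $(Q\cap\{U>0\})\setminus E$ in measure by finitely many disjoint boxes with closures in $Q\cap\{U>0\}$, and pack their spatial sections with small balls. We obtain finitely many disjoint closed cylinders
\[
\mathcal C_i=I_i\times\overline{B(x_i,s_i)}\subset Q\cap\{U>0\},\qquad4s_i^2\le\eta|I_i|,
\]
whose union differs from $(Q\cap\{U>0\})\setminus E$ by a set of measure at most $\eta$. Take $\delta$ so small that all $\mathcal C_i$ lie in $\{U>4\delta\}$ and $|Q\cap\{0\le U<4\delta\}|\le\eta$. Consider $\Psi^-$ with $K=\{U\ge4\delta\}$; we may assume $\kappa>0$.

Inside $\mathcal C_i$ replace $d$ by $d_i=|x-x_i|-R_i(t)$. Here $R_i$ is smooth, with values in $[-s_i,(1-\eta)s_i]$ and $|R_i'|\le2/s_i$. It equals $-s_i$ near the endpoints of $I_i$, and $(1-\eta)s_i$ at distance more than $2s_i^2$ from them. For small $\eps$ this does not change $\Psi^-$ near $\partial\mathcal C_i$. In $\mathcal C_i$,
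\[
\partial_td_i-\Delta d_i=-R_i'-\frac2{|x-x_i|}\le0,
\]
and the convex singularity at $x=x_i$ has the sign allowed for a subsolution. By \eqref{bar}, the modified function still belongs to $\cS$. It is bounded uniformly in $\eps$. As $\eps\to0$ it converges to $\chi_{E\cap\{U>0\}}$ outside a set of measure at most $C\eta$. Corollary~4.4(iii) now gives
\[
\limsup_{\eps\to0}\ \inf(P_\eps)\le4|E\cap\{U<0\}|+C\eta,
\]
and $\eta$ is arbitrary.\eop

\end{document}
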